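\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TBool}{\mathcal{T}_{\mathrm{Bool}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Test}{\operatorname{Test}}
\newcommand{\fv}[1]{\lVert #1\rVert}
\newcommand{\tv}[1]{\lvert #1\rvert}

\title{A short proof of first-order completeness for characteristic
Boolean algebras in classical realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
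We give a short proof of a theorem of Geoffroy: in classical realizability, the
first-order theories of characteristic Boolean algebras are exactly the
deductively closed extensions of the theory of nontrivial Boolean algebras. The
idea is to run the Krivine machine on programs with parameters in a Boolean
algebra. The pole is generated by four rules, and the main induction has one
short case for each of them.
\end{abstract}

\section{Introduction}

\paragraph*{Classical realizability}
Krivine's classical realizability \cite{ra2} interprets a formula as a set of
programs, its realizers. Following Griffin \cite{griffin}, it accounts for
classical reasoning by means of a control operator. The interpretation depends
on a \emph{pole}, which is the set of machine states that are regarded as
successful. Each pole determines a theory, made of the formulas that have a
``proof-like'' realizer.

\paragraph*{Characteristic Boolean algebras}
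When the quantifiers range over $\{0,1\}$, this theory describes a Boolean
algebra, which is called the \emph{characteristic Boolean algebra} and written
$\gimel 2$. It can have more than two elements. Krivine obtained models in which
it is atomless \cite{ra2} and models in which it has four elements \cite{ra3}.
Geoffroy obtained every nontrivial finite algebra \cite{geoffroy18}
(\emph{nontrivial} means that $0\neq 1$). He then proved that every deductively
closed extension $\T$ of the theory of nontrivial Boolean algebras is the theory
of some pole \cite{geoffroy22}; see also his thesis \cite{thesis}. The proof in
\cite{geoffroy22} is the simplest that we know of, and it is the one with which
we compare ours.

\paragraph*{Contribution}
We give a simpler proof of this theorem, in its full generality. As in
\cite{geoffroy22}, each closed formula $A$ receives an instruction $\gamma_A$,
and the pole is built so that $\gamma_A$ realizes $A$. The difficulty is to show
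that no formula outside $\T$ acquires a proof-like realizer.

In \cite{geoffroy22}, the rule for $\gamma_A$ is read off a decomposition of $A$,
and then of each of its premises, into blocks of quantifiers and implications.
The difficult step is an induction over processes whose instructions carry open
formulas, together with a system of equations that constrains their variables.
It extracts a formula from each such process, and shows that this formula is
unsatisfiable by a chain of entailments and a transfer lemma for Horn clauses.

We instead fix a model $\B\subseteq\{0,1\}^S$ of $\T$, and consider processes
whose instructions carry \emph{true statements about elements of $\B$}.
Evaluating these elements at a point of $S$ gives an ordinary process, which we
call a slice. The whole invariant is:
\begin{center}
\emph{every such process has a slice outside the pole.}
\end{center}
It involves no free variables, no systems of equations and no extracted
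formulas, and its proof needs no lemma on Horn clauses. The decomposition of
formulas also disappears, because our instructions process one connective at a
time.

Several ingredients are taken from \cite{geoffroy22}: the instructions
$\gamma_A$, the idea of testing an argument on stacks of such instructions, the
induction on the stages of the pole, and the assembly of pointwise choices into
a Boolean combination. Both proofs use Stone's representation theorem. Canonical
terms and tests defined by recursion on types are familiar from the
$\lambda$-calculi with tests \cite{bcem,breuvart}. Processes with parameters can
be viewed as elements of a Boolean power \cite[\S IV.5]{bs} of the set of
processes, and our invariant is in the spirit of Sieber's sequentiality relations
\cite{sieber}. The only results that we use without proof are G\"odel's
completeness theorem and Stone's theorem.

\paragraph*{Outline}
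Section~\ref{sec:conventions} recalls the setting, states the theorem and proves
its routine direction. Section~\ref{sec:pole} defines a pole $\pole_\T$.
Sections~\ref{sec:contains} and~\ref{sec:contained} prove the two inclusions
between its theory and $\T$.

\section{Conventions and reminders}\label{sec:conventions}

The setting is that of \cite{geoffroy22}.

\subsection{First-order formulas}

First-order terms $a,b$ are built from countably many variables with
$0,1,\vee,\wedge,\neg$. If $a$ is closed, $v(a)$ denotes its value in $\{0,1\}$.
Formulas, taken up to renaming of bound variables, are given by
\[ A,B \;::=\; a\neq b \;\mid\; A\to B \;\mid\; \forall z\,A . \]
We write $\bot$ for $0\neq0$, and $a=b$ for $(a\neq b)\to\bot$. Inductions on
formulas are on the number of symbols $\to$ and $\forall$, which substitution
does not change.

A \emph{theory} is a set of closed formulas. It is \emph{deductively closed} if
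it contains every closed formula that holds in all its models. The theory
$\TBool$ of nontrivial Boolean algebras consists of $0\neq1$ and the universal
closures of the usual identities.

\subsection{The $\lambda_c$-calculus}

The \emph{$\lambda_c$-terms} are given by
\[ t,u \;::=\; x \mid tu \mid \lambda x.\,t \mid \cc \mid k_\pi
   \mid \zeta_n \mid \eta_n \qquad (n\in\mathbb N), \]
and the closed ones are called \emph{programs}. A \emph{stack} $\pi$ is either
the empty stack $\omega$, or $t\cdot\pi'$ for a program $t$ and a stack $\pi'$.
A \emph{process} is a pair $t\star\pi$ of a program (its \emph{head}) and a
stack. The constants $\zeta_n$ and $\eta_n$ are the \emph{unrestricted} and the
\emph{restricted instructions}. A program is \emph{proof-like} if no $k_\pi$ and
no $\eta_n$ occurs in it. The steps of the Krivine machine are
\begin{align*}
tu\star\pi &\succ_1 t\star u\cdot\pi, &
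\cc\star t\cdot\pi &\succ_1 t\star k_\pi\cdot\pi,\\
\lambda x.\,t\star u\cdot\pi &\succ_1 t[x:=u]\star\pi, &
k_\pi\star t\cdot\pi' &\succ_1 t\star\pi .
\end{align*}
The machine is deterministic, and it has no step when the head is an
instruction. We write $p\succ q$ if $p$ reaches $q$ in zero or more steps.

\subsection{Poles and their theories}

A \emph{pole} is a set $\pole$ of processes such that $p\succ_1 q$ and
$q\in\pole$ imply $p\in\pole$. Given a pole, each closed formula $A$ has a set of
stacks $\fv{A}$ and a set of programs $\tv{A}$, its \emph{realizers}:
\begin{align*}
\fv{a\neq b} &= \text{the set of all stacks if } v(a)=v(b),
                \text{ and $\emptyset$ otherwise},\\
\fv{A\to B} &= \{\,t\cdot\pi : t\in\tv{A},\ \pi\in\fv{B}\,\},\\
\fv{\forall z\,A} &= \fv{A[z:=0]}\cup\fv{A[z:=1]},\\
\tv{A} &= \{\,t : t\star\pi\in\pole\text{ for all }\pi\in\fv{A}\,\}.
\end{align*}
The \emph{theory of the pole}, $\Th(\pole)$, consists of the closed formulas that
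have a proof-like realizer. This is the first-order theory of its characteristic
Boolean algebra.

The next lemma is the usual adequacy property (compare \cite{ra2,geoffroy22}).
We prove it only to keep the paper self-contained.

\begin{lemma}\label{lem:adequacy}
The theory of every pole is deductively closed and contains $\TBool$.
\end{lemma}

\begin{proof}
Say that a program realizes an open formula if it realizes all its instances by
$0$ and $1$. If $t$ realizes $A$, then it realizes $\forall z\,A$. If $t$
realizes $A\to B$ and $u$ realizes $A$, then $tu$ realizes $B$. So the formulas
with a proof-like realizer are closed under generalisation and modus ponens.
With these two rules, the following schemes form a standard Hilbert system for
classical logic with equality, which is complete by G\"odel's theorem (see
\cite[Chapter~2]{mendelson}). The fourth scheme includes $\bot\to A$ and $a=a$,
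and the last one is Leibniz's law in contrapositive form.
\[
\begin{array}{l@{\qquad}l}
\text{Scheme} & \text{Realizer}\\ \hline
A\to B\to A & \lambda xy.\,x\\
(A\to B\to C)\to(A\to B)\to A\to C & \lambda xyw.\,xw(yw)\\
((A\to B)\to A)\to A & \cc\\
a\neq a\to A & \lambda x.\,x\\
(\forall z\,A)\to A[z:=a] & \lambda x.\,x\\
(\forall z\,(A\to B))\to A\to\forall z\,B\quad(z\text{ not free in }A)
  & \lambda x.\,x\\
A[z:=a]\to(A[z:=b]\to\bot)\to a\neq b & \lambda xy.\,yx
\end{array}
\]
We check the realizers on closed instances. The first two lines follow by
evaluation and modus ponens. For the third, if $\pi\in\fv{A}$, then $k_\pi$
realizes $A\to B$, so $\cc\star t\cdot\pi\succ t\star k_\pi\cdot\pi\in\pole$
whenever $t$ realizes $(A\to B)\to A$. Next, $\lambda x.\,x$ realizes $C\to D$
whenever $\fv{D}\subseteq\fv{C}$, and an immediate induction gives
$\fv{A[z:=a]}=\fv{A[z:=v(a)]}$. This settles the next three lines. For the last,
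if $t\cdot u\cdot\pi$ lies in its set of stacks, then $v(a)=v(b)$. Hence $t$
realizes $A[z:=b]$, and
$\lambda xy.\,yx\star t\cdot u\cdot\pi\succ u\star t\cdot\pi\in\pole$.

Finally, $\lambda x.\,x$ realizes every axiom of $\TBool$, because
$\fv{0\neq1}=\emptyset$, and $\fv{a\neq b}=\fv{\bot}$ whenever $v(a)=v(b)$.
\end{proof}

We can now state the theorem.

\begin{theorem}[Geoffroy \cite{geoffroy22}]\label{thm:main}
For every theory $\T$, consistent or not, the following are equivalent:
\begin{itemize}
\item $\T$ is deductively closed and contains $\TBool$;
\item $\T=\Th(\pole)$ for some pole $\pole$.
\end{itemize}
\end{theorem}

Taking for $\T$ the complete theory of a nontrivial Boolean algebra makes
$\gimel2$ elementarily equivalent to that algebra. Taking the consequences of
$\TBool$ shows that they are the only formulas that belong to the theory of every
pole.

Lemma~\ref{lem:adequacy} gives one implication. The next three sections prove the
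other.

\section{Defining the pole}\label{sec:pole}

Fix a deductively closed theory $\T\supseteq\TBool$. Since $\T$ is countably
infinite, we can choose an injection $A\mapsto\gamma_A$ from closed formulas to
instructions which maps $\T$ \emph{onto} the unrestricted instructions, and the
other closed formulas to restricted ones.

\subsection{Tests}

Each closed formula $A$ has a finite set of stacks $\Test(A)$. It is defined like
$\fv{A}$, with instructions in place of arbitrary realizers, so it does not
depend on any pole:
\begin{align*}
\Test(a\neq b) &= \{\omega\}\text{ if } v(a)=v(b),
                  \text{ and $\emptyset$ otherwise},\\
\Test(A\to B) &= \{\,\gamma_A\cdot\rho : \rho\in\Test(B)\,\},\\
\Test(\forall z\,A) &= \Test(A[z:=0])\cup\Test(A[z:=1]).
\end{align*}

\subsection{The pole $\pole_\T$}

Let $P_0=\emptyset$, and let $P_{n+1}$ consist of the following processes:
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
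(\succ) & p & \text{if $p\succ_1 q$ for some $q\in P_n$;}\\[2pt]
(\neq) & \gamma_{a\neq b}\star\pi & \text{if $v(a)=v(b)$;}\\[2pt]
(\to) & \gamma_{A\to B}\star t\cdot\pi &
  \text{if $\gamma_B\star\pi\in P_n$, and $t\star\rho\in P_n$
        for all $\rho\in\Test(A)$;}\\[2pt]
(\forall) & \gamma_{\forall z\,A}\star\pi &
  \text{if $\gamma_{A[z:=i]}\star\pi\in P_n$ for some $i\in\{0,1\}$.}
\end{array}
\]
These conditions are monotone in $P_n$, so $P_n\subseteq P_{n+1}$ for all $n$. Put
$\pole_\T=\bigcup_n P_n$. Since each rule has finitely many premises, $\pole_\T$
is closed under the four rules. By $(\succ)$, it is a pole. From here on,
realizability refers to this pole.

\section{The theory of $\pole_\T$ contains $\T$}\label{sec:contains}

For $A\in\T$, the program $\gamma_A$ is proof-like. The inclusion
$\T\subseteq\Th(\pole_\T)$ therefore follows from the next proposition.

\begin{proposition}\label{prop:realize}
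For every closed formula $A$, we have $\Test(A)\subseteq\fv{A}$ and
$\gamma_A\in\tv{A}$.
\end{proposition}

\begin{proof}
We prove both claims together by induction. For $a\neq b$, they follow from the
definitions and rule $(\neq)$. For $\forall z\,A$, they follow from the induction
hypothesis for $A[z:=0]$ and $A[z:=1]$, and rule $(\forall)$.

For $A\to B$, the first claim holds because $\gamma_A\in\tv{A}$ and
$\Test(B)\subseteq\fv{B}$. For the second, let $t\in\tv{A}$ and $\pi\in\fv{B}$.
Then $\gamma_B\star\pi\in\pole_\T$ because $\gamma_B\in\tv{B}$, and
$t\star\rho\in\pole_\T$ for all $\rho\in\Test(A)$ because
$\Test(A)\subseteq\fv{A}$. Rule $(\to)$ gives
$\gamma_{A\to B}\star t\cdot\pi\in\pole_\T$.
\end{proof}

\section{The theory of $\pole_\T$ is contained in $\T$}\label{sec:contained}

Since $\T$ is deductively closed, it suffices to show that every model of $\T$
satisfies $\Th(\pole_\T)$. Fix such a model $\B$. Stone's theorem says that every
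Boolean algebra is isomorphic to a subalgebra of $\{0,1\}^S$ for some set $S$
\cite[\S IV.1]{bs}. We may thus assume that $\B\subseteq\{0,1\}^S$, with the
pointwise operations. As $\B$ is nontrivial, $S$ is nonempty.

\begin{definition}
A \emph{$\B$-formula} is a closed formula in which elements of $\B$ may occur as
constants, called \emph{parameters}. We define \emph{$\B$-programs},
\emph{$\B$-stacks} and \emph{$\B$-processes} by the grammar of the
$\lambda_c$-calculus, taking as instructions the symbols $\gamma_A$ for the
$\B$-formulas $A$ that are \emph{true in $\B$}, and no others.

For $s\in S$, the \emph{slice} $E^s$ of an expression $E$ is obtained by replacing
each parameter $d$ with the constant $d(s)\in\{0,1\}$. In particular,
$(\gamma_A)^s=\gamma_{A^s}$ and $(k_\pi)^s=k_{\pi^s}$, so the slices of a
$\B$-process are ordinary processes.
\end{definition}

Clearly $(A[z:=d])^s=A^s[z:=d(s)]$. We need two further facts.
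\begin{itemize}
\item[(a)] \emph{A $\B$-formula $a\neq b$ is false in $\B$ if and only if
$v(a^s)=v(b^s)$ for all $s$.} This is because the operations of $\B$ are
pointwise.
\item[(b)] \emph{A $\B$-process $p$ has finitely many slices, and every function
$d\colon S\to\{0,1\}$ such that $d(s)$ depends only on $p^s$ belongs to $\B$.}
Indeed, if $d_1,\dots,d_m$ are the parameters of $p$, then $p^s$ is determined by
$(d_1(s),\dots,d_m(s))\in\{0,1\}^m$. So is $d(s)$, and hence $d$ is a Boolean
combination of $d_1,\dots,d_m$.
\end{itemize}

True formulas have instructions. The next lemma says that false formulas have
tests.

\begin{lemma}\label{lem:false}
If a $\B$-formula $A$ is false in $\B$, then there is a $\B$-stack $\rho$ such
that $\rho^s\in\Test(A^s)$ for all $s\in S$.
\end{lemma}

\begin{proof}
We use induction on the formula. If $a\neq b$ is false, then $\omega$ works,
by~(a). If $A\to B$ is false, then $A$ is true and $B$ is false, and we take
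$\gamma_A\cdot\rho$, where $\rho$ works for $B$. If $\forall z\,A$ is false, then
$A[z:=d]$ is false for some $d\in\B$, and a stack that works for $A[z:=d]$ also
works for $\forall z\,A$.
\end{proof}

\begin{proposition}\label{prop:slice}
Every $\B$-process has a slice outside $\pole_\T$.
\end{proposition}

For example, let $\B=\{0,1\}^2$ and $d=(0,1)$. The $\B$-process
$\gamma_{d\neq0}\star\omega$ has two slices. The slice
$\gamma_{0\neq0}\star\omega$ is in the pole, and $\gamma_{1\neq0}\star\omega$ is
not.

\begin{corollary}\label{cor:true}
Every formula of $\Th(\pole_\T)$ is true in $\B$.
\end{corollary}

\begin{proof}
Let $t$ be a proof-like realizer of $A$. Each instruction in $t$ is $\gamma_C$ for
some $C\in\T$, and $\B$ satisfies $\T$. So $t$ is a $\B$-program without
parameters. Suppose that $A$ is false in $\B$, and take $\rho$ from
Lemma~\ref{lem:false}. By Proposition~\ref{prop:realize}, we have
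$\rho^s\in\Test(A)\subseteq\fv{A}$ for all $s$. Hence every slice $t\star\rho^s$
of the $\B$-process $t\star\rho$ is in $\pole_\T$, which contradicts
Proposition~\ref{prop:slice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
A $\B$-process has finitely many slices, and the sets $P_n$ increase. It is
therefore enough to show, by induction on $n$, that no $\B$-process has all its
slices in $P_n$. This holds for $n=0$ because $S$ is nonempty.

Suppose that all the slices of a $\B$-process $p$ are in $P_{n+1}$. The head of a
process determines which rule can put it there: $(\succ)$ if the head is not an
instruction, and the rule for the main connective of $A$ if the head is
$\gamma_A$. So the same rule applies to all the slices of $p$. In each case, we
either reach a contradiction directly, or find a $\B$-process $q$ with all its
slices in $P_n$, which contradicts the induction hypothesis.

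\begin{itemize}
\item[$(\succ)$] The machine neither inspects nor creates instructions. So $p$
itself makes a step to a $\B$-process $q$, and $p^s\succ_1q^s$ for all $s$. By
determinism, every $q^s$ is in $P_n$.

\item[$(\neq)$] Here $p=\gamma_{a\neq b}\star\pi$, where $a\neq b$ is true in
$\B$. The rule gives $v(a^s)=v(b^s)$ for all $s$, which contradicts~(a).

\item[$(\to)$] Here $p=\gamma_{A\to B}\star t\cdot\pi$, where $A\to B$ is true in
$\B$. If $B$ is true, take $q=\gamma_B\star\pi$. Otherwise $A$ is false, and we
take $q=t\star\rho$, with $\rho$ given by Lemma~\ref{lem:false} for $A$. Either
way, each $q^s$ is one of the premises of $p^s$, so it is in $P_n$.

\item[$(\forall)$] Here $p=\gamma_{\forall z\,A}\star\pi$, where $\forall z\,A$ is
true in $\B$. For each $s$, let $d(s)$ be the least $i\in\{0,1\}$ such that
$\gamma_{A^s[z:=i]}\star\pi^s\in P_n$. This depends only on $p^s$, so $d\in\B$
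by~(b). Hence $A[z:=d]$ is true in $\B$, and $q=\gamma_{A[z:=d]}\star\pi$ is a
$\B$-process. All its slices are in $P_n$, by the choice of $d$.\qedhere
\end{itemize}
\end{proof}

Corollary~\ref{cor:true} holds for every model $\B$ of $\T$, so
$\Th(\pole_\T)\subseteq\T$. (If $\T$ has no model, it contains every closed
formula, and this inclusion is trivial.) Together with
Section~\ref{sec:contains}, this gives $\Th(\pole_\T)=\T$, and
Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}

The Boolean structure of $\B$ enters Section~\ref{sec:contained} only through
facts (a) and (b). In the terminology of \cite{geoffroy18}, rule $(\to)$ is a
``must'' choice and rule $(\forall)$ is a ``may'' choice. At a ``must'' choice,
every branch succeeds in every slice, so we are free to follow one that truth in
$\B$ allows. At a ``may'' choice, different slices can succeed along different
branches, but the record of their choices is an element of $\B$, to which the
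universal formula applies. This is why programs whose quantifiers range only over
$\{0,1\}$ are bound by the truths of an arbitrary nontrivial Boolean algebra.

The argument concerns first-order formulas only. It does not address the
questions about higher-order properties of $\gimel2$, or about $\gimel\mathbb N$,
that are raised at the end of \cite{geoffroy22}.

\end{document}
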